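# The Bridgeland–Iyengar criterion for levels and for summands of small Loewy length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bridgeland and Iyengar proved that a local ring of dimension $d$ is regular if it admits a free complex in degrees $0,\dots,d$, with finite length homology, whose zeroth homology has the residue field as a direct summand. We weaken both the length hypothesis and the summand hypothesis. The complex may have any length, provided its level is at most $d+1$. The residue field may be replaced by much more general modules. In particular, over an unramified local ring, a nonzero summand killed by $\mathfrak m^t$ forces the ring to be regular or to have a defining equation of order less than $2t$. No Cohen–Macaulay hypothesis is made.

## 1. Introduction

Throughout, $(A,\mathfrak m,k)$ is a commutative noetherian local ring of dimension $d$ and embedding dimension $e$. Complexes are indexed homologically.

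### Previously known results

Let $M$ be a complex of free modules in degrees $0,\dots,d$, with $H_0(M)$ finitely generated and $H_i(M)$ of finite length for $i>0$. Bridgeland and Iyengar [BI, Theorem 2.4] proved that if $k$ is a direct summand of $H_0(M)$, then $A$ is regular, provided $A$ has a big Cohen–Macaulay module. André's work removed that proviso ([An1], [An2, §4.2]). Li [Li, Theorem 3.2] showed, in prime characteristic, that $k$ may be replaced by its first syzygy $\mathfrak m$. These are the strongest forms of the criterion that I know.

Three neighbouring lines of work are relevant.

* The New Intersection Theorem holds with length replaced by *level* [ABIM, AGMSV, AIN, Ke], and for differential modules [ABI]. These results give the lower bound $d+1$ on the level.
* A local ring is regular if it has an integrally closed $\mathfrak m$-primary ideal that has finite projective dimension (Burch [Bu]) or is a parameter ideal (Goto [Go]).
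* The singularity of $A$ bounds from below the Loewy length of a nonzero module of finite length and *finite projective dimension* [ABIM, Pu, KP]. For example, over a singular Gorenstein ring the Loewy length is at least the order of the ring [Pu, Theorem 1.1]. Such modules exist only over Cohen–Macaulay rings.

### Definitions

A complex has **level** at most $1$ if it is isomorphic in $D(A)$ to a complex of projective modules with zero differential. It has level at most $r+1$ if it is a retract of the middle term of an exact triangle $G'\to G\to G''\to$ with $\operatorname{level}G'\le r$ and $\operatorname{level}G''\le1$.

Level is subadditive on exact triangles and is at most the $A$-level of [ABIM]. A complex of projectives in degrees $0,\dots,d$ has level at most $d+1$. Complexes of level at most $d+1$ can be arbitrarily long [ABIM, Example 5.3].

Write $\widehat A=Q/I$ with $(Q,\mathfrak n)$ regular of dimension $e$. The **order** of $A$ is
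$$\operatorname{ord}A=\sup\{s: I\subseteq\mathfrak n^s\}.$$
It is the least degree in which $\operatorname{Sym}_k(\mathfrak m/\mathfrak m^2)\to\operatorname{gr}_{\mathfrak m}A$ is not injective. It is always at least $2$, and it is infinite exactly when $A$ is regular.

We call $A$ **unramified** if it contains a field, or if $p=\operatorname{char}k>0$ and $p\notin\mathfrak m^2$.

### New results

**Theorem A.** *Let $M$ be a complex of $A$-modules such that $\operatorname{level}M\le d+1$ and $H_i(M)$ is $\mathfrak m$-power torsion for all $i>0$. Let $N$ be a nonzero finitely generated submodule of $H_0(M)$ that is a direct summand of $M_0/\partial M_1$. Then $A$ is regular in each of the following cases.*

* **(a)** *$A$ is unramified and, for some $t\ge1$, one has $\mathfrak m^tN=0$ and $\operatorname{ord}A\ge 2t$.*
* **(b)** *$\mathfrak m^2N=0$ and $\operatorname{ord}A\ge3$.*
* **(c)** *$N\cong\mathfrak mX$ or $N\cong X/\operatorname{soc}X$ for a module $X$ of finite length.*
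* **(d)** *$N$ is a syzygy $\Omega^jk$ of $k$, for some $j\ge0$.*
* **(e)** *$N\cong A/J$ for an integrally closed $\mathfrak m$-primary ideal $J$.*

If $M_i=0$ for $i<0$, the condition on $N$ just says that it is a direct summand of $H_0(M)$. In general nothing is assumed about the homology in negative degrees, so after shifting the theorem applies in any degree.

Parts (b)–(e) hold for all local rings. For free complexes in degrees $0,\dots,d$, the cases $j=0$ and $j=1$ of (d) recover the theorems of Bridgeland–Iyengar–André and of Li. Part (e) also contains the theorems of Burch and Goto quoted above.

The main new statement is (a), which makes the criterion quantitative:

> If $A$ is singular and unramified, and $N$ as in Theorem A is killed by $\mathfrak m^t$, then $\operatorname{ord}A\le 2t-1$.

Since $\operatorname{ord}A\geq 2$, the case $t=1$ is the original criterion for these rings. The argument of [BI] first proves that $A$ is Cohen–Macaulay. Our proof of (a) is different: it uses infinitesimal translates of $N$ to prove $e\le d$ directly.

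Over Cohen–Macaulay rings we determine exactly when equality holds in the New Intersection Theorem for levels.

**Theorem B.** *Let $A$ be Cohen–Macaulay and let $M$ be a perfect complex with homology of finite length. Then $\operatorname{level}M\le d+1$ if and only if every $H_i(M)$ has finite projective dimension.*

The "if" direction is in [ABIM, §5]. The converse is the new part.

Section 6 gives applications and examples, and states what remains open.

## 2. Base change to big Cohen–Macaulay modules

A module $C$ is *balanced big Cohen–Macaulay* if $\mathfrak mC\ne C$ and every system of parameters is a $C$-regular sequence. We use the theorem of Hochster–Huneke and André that **every noetherian local ring has a balanced big Cohen–Macaulay algebra** [HH, An1]; see [An2, §3.2].

We also use the ghost lemma, which follows by induction on $r$. It says that if $\operatorname{level}M\le r$, and each of the maps $X^0\to X^1\to\dots\to X^r$ in $D(A)$ is zero on homology, then every composite $M\to X^0\to X^r$ is zero.

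**Lemma 2.1.** *Let $C$ be an $A$-module with $H^i_{\mathfrak m}(C)=0$ for $i<h$, and let $G$ be a complex of free modules in degrees $0,\dots,h$. Let $L\to G\otimes_AC$ be a morphism in $D(A)$, where $H_i(L)$ is $\mathfrak m$-power torsion for $i>0$. Then the composite $\tau_{\ge1}L\to G\otimes_AC$ is zero. If $C$ is an $A$-algebra, the same holds in $D(C)$.*

*Proof.* Let $\Gamma\to A$ be the extended Čech complex on generators of $\mathfrak m$. The map $\Gamma\otimes\tau_{\ge1}L\to\tau_{\ge1}L$ is a quasi-isomorphism, so the composite factors through $\Gamma\otimes G\otimes C$.

The homology of $\Gamma\otimes C$ lies in degrees $\le -h$, so that of $\Gamma\otimes G\otimes C$ lies in degrees $\le0$. Every morphism from $\tau_{\ge1}L$ to such a complex is zero. ∎

**Proposition 2.2.** *Let $M$ and $N$ satisfy the standing hypotheses of Theorem A, and let $C$ be a balanced big Cohen–Macaulay module. Then*
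$$\operatorname{Tor}_1^A(N,C)=0.$$
*If $C$ is an algebra, then also $\operatorname{pd}_C(N\otimes_AC)\le d$.*

*Proof.* A retraction $M_0/\partial M_1\to N$ defines a chain map $\pi:M\to N$.

Let $M'\subseteq M$ be the subcomplex that agrees with $M$ in positive degrees, is the preimage of $N$ in degree $0$, and is zero in negative degrees. Then $H_0(M')=N$ and $H_i(M')=H_i(M)$ for $i>0$. The restriction $\varepsilon:M'\to N$ of $\pi$ is the identity on $H_0$.

Let $F$ be a free resolution of $N$. The brutal truncation $F_{\ge i}$ has homology only in degree $i$. Hence each of the maps
$$F\to F_{\ge1}\to\dots\to F_{\ge d+1}$$
is zero on homology (compare [AGMSV, §2]). By the ghost lemma, the composite $M\to N\simeq F\to F_{\ge d+1}$ vanishes. So $\pi$ factors through $F_{\le d}$, and $\varepsilon$ factors in $D(A)$ as
$$M'\longrightarrow F_{\le d}\longrightarrow N.\tag{1}$$

We claim that $\operatorname{Tor}_i^A(N,C)$ is $\mathfrak m$-power torsion for $i>0$. This is obvious when $N$ has finite length. In general, suppose that $\mathfrak p\neq\mathfrak m$ is minimal in the support of $\bigoplus_{i>0}\operatorname{Tor}_i^A(N,C)$, and put $h=\operatorname{ht}\mathfrak p$.

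Since $\varepsilon_{\mathfrak p}$ is a quasi-isomorphism, (1) shows that $N_{\mathfrak p}$ has finite projective dimension. It therefore has a free resolution $G$ of length at most $h$. The prime $\mathfrak p$ contains $h$ elements that form part of a system of parameters of $A$, so $H^i_{\mathfrak pA_{\mathfrak p}}(C_{\mathfrak p})=0$ for $i<h$. By minimality of $\mathfrak p$, Lemma 2.1 applies over $A_{\mathfrak p}$ to the identity of $G\otimes C_{\mathfrak p}$. It shows that this complex has no positive homology. This contradiction proves the claim.

Put $L=M'\otimes^{\mathbf L}_AC$. Away from $\mathfrak m$ it is isomorphic to $N\otimes_A^{\mathbf L}C$, so its positive homology is $\mathfrak m$-power torsion. By Lemma 2.1, the map $L\to F_{\le d}\otimes C$ induced by (1) vanishes on $\tau_{\ge1}L$.

It follows that $H_1(L)\to\operatorname{Tor}_1^A(N,C)$ is zero. This map is also surjective, because $\ker\varepsilon$ has homology only in degrees $\ge1$. Hence $\operatorname{Tor}_1^A(N,C)=0$.

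If $C$ is an algebra, it also follows that $L\to F_{\le d}\otimes C$ factors in $D(C)$ through $H_0(L)=N\otimes C$. The resulting composite
$$N\otimes C\to F_{\le d}\otimes C\to N\otimes C$$
is the identity, as one sees on $H_0$. Thus $\operatorname{Ext}_C^{i}(N\otimes C,-)=0$ for $i>d$. ∎

## 3. Proof of Theorem A(a)

**Theorem 3.1.** *Let $V$ be a complete discrete valuation ring with uniformizer $\varpi$. Let $Q=V[[x_1,\dots,x_n]]$, with maximal ideal $\mathfrak n$, and let $A=Q/I$ with $I\subseteq\mathfrak n^{2t}$. Let $N\neq0$ be a finitely generated $A$-module with $\mathfrak m^tN=0$. Let $C$ be a commutative $A$-algebra such that $\overline C=C/\mathfrak mC$ is nonzero and $\operatorname{Tor}_1^A(N,C)=0$. Then*
$$\operatorname{Tor}^C_{n+1}(N\otimes_AC,\overline C)\ne0 .$$

The proof is a finite-order version of Serre's reduction to the diagonal. Dividing a Koszul complex by an exact subcomplex, as in Step 2, is also a device that goes back to Serre.

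*Proof.* Put $S=V[x_1,\dots,x_n]\subseteq Q$. An $S$-module killed by $(\varpi,x)^{2t}$ is naturally an $A$-module. Let $U=V[z_1,\dots,z_n]$ be a second polynomial ring, graded by degree in the $z_i$, and regard $V$ as $U/(z)$.

**Step 1: translates of $N$.** For a $U$-module $W$, let $N[W]$ be $N\otimes_VW$ with the $S$-module structure
$$x_i(v\otimes w)=x_iv\otimes w+v\otimes z_iw .$$
This is a functor of $W$. It is exact on $V$-split exact sequences, and $N[V]=N$. We record three properties.

(i) *If $(z)^rW=0$, then $(\varpi,x)^{t+r-1}N[W]=0$.* Expand a product of $t+r-1$ elements of $\{\varpi,x_1,\dots,x_n\}$. Each term has at least $t$ factors acting on $N$, or at least $r$ factors $z_i$ acting on $W$.

(ii) *$N[U]$ is isomorphic to $N\otimes_VS$, with $S$ acting on the second factor.* The $S$-linear map $v\otimes f\mapsto f\cdot(v\otimes1)$ sends $v\otimes x^\alpha$ to $v\otimes z^\alpha$ plus terms of lower degree, so it is bijective. In particular, $x_1,\dots,x_n$ is regular on $N[U]$, and $\operatorname{pd}_SN[U]\le1$.

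(iii) *Put $N'=N[U/(z)^t]$. Then $N[U]/(x)N[U]\to N'/(x)N'$ is an isomorphism.* Indeed, $N[W]/(x)N[W]=N^-\otimes_UW$, where $N^-$ is $N$ with $z_i$ acting as $-x_i$, and $(z)^tN^-=0$.

Call a graded $U$-module *admissible* if it is finite free over $V$ and killed by $(z)^{t+1}$. If $W$ is admissible, then $N[W]$ is an $A$-module by (i). The grading of $W$ gives $N[W]$ a finite filtration whose quotients are direct sums of copies of $N$. Hence
$$\operatorname{Tor}_1^A(N[W],C)=0.\tag{2}$$
Consequently, the functor $\Phi(W)=N[W]\otimes_AC$ takes short exact sequences of admissible modules to short exact sequences of $C$-modules.

**Step 2: an admissible resolution of $V$.** Let $K$ be the Koszul complex of $z_1,\dots,z_n$ over $U$. Thus $K_i=U\otimes_V\Lambda^i$, where $\Lambda^i=\bigwedge^iV^n$. It is the direct sum of its strands
$$\cdots\to U_{m-i}\otimes\Lambda^i\to U_{m-i+1}\otimes\Lambda^{i-1}\to\cdots\qquad(m\ge0).$$
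The strands with $m>0$ are split exact over $V$.

Choose a $V$-complement $Y_i$ to the cycles in $U_t\otimes\Lambda^i$, and put
$$B_i=Y_i\oplus(z)^{t+1}K_i .$$
Then $B$ is a subcomplex of graded $U$-submodules of $K$. Its strands with $m\le t$ are zero. Its strand with $m=t+i>t$ is
$$0\to Y_i\to U_{t+1}\otimes\Lambda^{i-1}\to\dots\to U_{t+i}\to0,$$
which is exact. So $B$ is exact.

Therefore $E=K/B$ is a resolution of $V$ by admissible modules, in degrees $0,\dots,n$. There are no nonzero cycles in $U_t\otimes\Lambda^n$, so $E_n=U/(z)^t$.

The modules of cycles of $E$ are admissible too. By Step 1, $\Phi(E)$ is a resolution of $N\otimes_AC$ by $C$-modules, with top term $N'\otimes_AC$. Also, $N[K]$ is a resolution of $N$ by $S$-modules, with top term $N[U]$.

**Step 3: comparison.** For every complex $Z$ of $C$-modules there is a natural map $Z\otimes^{\mathbf L}_Sk\to Z\otimes_C^{\mathbf L}\overline C$. Combine it with the $S$-linear chain map $N[K]\to N[E]\to\Phi(E)$ and with the projections of these complexes onto their terms of degree $n$. Taking $H_{n+1}$ gives a commutative square
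$$
\begin{array}{ccc}
\operatorname{Tor}^S_{n+1}(N,k)&\xrightarrow{\ \alpha\ }&\operatorname{Tor}_1^S(N[U],k)\\
\downarrow&&\downarrow{\scriptstyle\gamma\beta}\\
\operatorname{Tor}^C_{n+1}(N\otimes_AC,\overline C)&\longrightarrow&\operatorname{Tor}_1^C(N'\otimes_AC,\overline C).
\end{array}
$$
Here $\beta$ and $\gamma$ are the natural maps
$$\operatorname{Tor}_1^S(N[U],k)\xrightarrow{\ \beta\ }\operatorname{Tor}_1^S(N',k)\xrightarrow{\ \gamma\ }\operatorname{Tor}_1^C(N'\otimes_AC,\overline C).$$
The Koszul complex on $\varpi,x_1,\dots,x_n$ shows that $\operatorname{Tor}_{n+1}^S(N,k)\cong\operatorname{soc}N\ne0$. It therefore suffices to prove that $\alpha$, $\beta$ and $\gamma$ are injective.

*The map $\alpha$.* Its kernel is the image of $H_{n+1}(N[K]_{<n}\otimes_S^{\mathbf L}k)$. This module is zero, because the terms of $N[K]_{<n}$ lie in degrees $\le n-1$ and have projective dimension at most $1$ by (ii).

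*The map $\beta$.* For an $S$-module $T$ there is a natural map
$$\operatorname{Tor}_1^S(T,k)\to\operatorname{Tor}_1^V(T/(x)T,k).$$
By (ii), it is an isomorphism for $T=N[U]$. By (iii), the composite of $\beta$ with this map for $T=N'$ is then an isomorphism.

*The map $\gamma$.* Take an exact sequence $0\to L\to G\to N'\to0$ of $Q$-modules, with $G$ finite free and $L\subseteq\mathfrak nG$. Then
$$\operatorname{Tor}_1^S(N',k)=\operatorname{Tor}_1^Q(N',k)=L/\mathfrak nL.$$
By (i), $\mathfrak n^{2t-1}G\subseteq L$, so $IG\subseteq\mathfrak nL$. By (2), the sequence
$$0\to(L/IG)\otimes_AC\to G\otimes_QC\to N'\otimes_AC\to0$$
is exact. Hence
$$\operatorname{Tor}_1^C(N'\otimes_AC,\overline C)=(L/IG)\otimes_A\overline C=(L/\mathfrak nL)\otimes_k\overline C .$$
Under these identifications $\gamma$ is $v\mapsto v\otimes1$. It is injective because $\overline C$ is a nonzero $k$-algebra. ∎

*Proof of Theorem A(a).* If $e=0$, then $A$ is a field. Otherwise, Cohen's structure theorem gives
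$$\widehat A=V[[x_1,\dots,x_{e-1}]]/I,$$
where $V=k[[\varpi]]$ if $A$ contains a field and $V$ is a Cohen ring otherwise. By hypothesis, $I\subseteq\mathfrak n^{2t}$.

Let $C$ be a balanced big Cohen–Macaulay algebra over $\widehat A$, and hence over $A$. Since $N$ has finite length, $\operatorname{Tor}^{\widehat A}_i(N,C)=\operatorname{Tor}^A_i(N,C)$ for all $i$. Proposition 2.2 and Theorem 3.1 now give
$$e\le\operatorname{pd}_C(N\otimes_AC)\le d .$$
So $A$ is regular. ∎

## 4. Proof of Theorem A(b)–(e)

**Lemma 4.1.** *Let $M$ and $N$ satisfy the standing hypotheses of Theorem A, with $N$ of finite length. Suppose that for all large $j$, every module $D$ over $R=A/\mathfrak m^j$ with $\operatorname{Tor}_1^R(N,D)=0$ is free. Then $A$ is regular.*

*Proof.* Let $C$ be any balanced big Cohen–Macaulay module, and let $P$ be a free resolution of it. Take $j$ large.

The complex $P_2\otimes R\to P_1\otimes R\to P_0\otimes R$ becomes the start of a free resolution of $C/\mathfrak m^jC$ after adding generators in degree $2$. So $\operatorname{Tor}_1^R(N,C/\mathfrak m^jC)$ is a quotient of $\operatorname{Tor}_1^A(N,C)$, which vanishes by Proposition 2.2. Thus $C/\mathfrak m^jC$ is a nonzero free $R$-module.

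We now argue as in [BI]. If $\mathfrak a$ is an ideal and $rC\subseteq\mathfrak aC$, then $r\in\bigcap_j(\mathfrak a+\mathfrak m^j)=\mathfrak a$. Let $y_1,\dots,y_d$ be a system of parameters and put $\mathfrak a=(y_1,\dots,y_{i-1})$. If $ry_i\in\mathfrak a$, then $rC\subseteq\mathfrak aC$, so $r\in\mathfrak a$. Hence $A$ is Cohen–Macaulay.

The module $\Omega^dk$ is now zero or maximal Cohen–Macaulay. In the second case we may take $C=\Omega^dk$ above. The entries of its minimal presentation matrix then lie in every $\mathfrak m^j$, so it is free. In either case $\operatorname{pd}_Ak<\infty$, and $A$ is regular. ∎

In the proofs of (b) and (c), let $R=A/\mathfrak m^j$ with $j$ large, and let $D$ be an $R$-module with $\operatorname{Tor}_1^R(N,D)=0$. Since $\mathfrak mR$ is nilpotent, Nakayama's lemma holds for all $R$-modules. So $D$ has a free resolution $P$ with $\partial P\subseteq\mathfrak mP$. By Lemma 4.1, it suffices to prove that $P_1=0$.

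*Proof of (b).* Put
$$S=\operatorname{Sym}_k(\mathfrak m/\mathfrak m^2)=k[x_1,\dots,x_e],\qquad \overline P_i=P_i/\mathfrak mP_i.$$
The linear part of $\partial_i$ defines an $S$-linear map $\lambda_i:S\otimes_k\overline P_i\to S\otimes_k\overline P_{i-1}$. Since $\operatorname{ord}A\ge3$, we have $S_2=\mathfrak m^2/\mathfrak m^3$. So for $j\ge3$, the equation $\partial_1\partial_2=0$ gives $\lambda_1\lambda_2=0$.

Put $N_0=N/\mathfrak mN$ and $N_1=\mathfrak mN$. Exactness of $N\otimes P$ in degree $1$ says precisely that
$$N_0\otimes\overline P_1\to N_1\otimes\overline P_0\ \text{ is injective, and }\ N_0\otimes\overline P_2\to N_1\otimes\overline P_1\ \text{ is surjective.}\tag{3}$$
Let $\operatorname{gr}N=N_0\oplus N_1$, a graded $S$-module. Condition (3) also says that the complex $(\lambda_2,\lambda_1)$ becomes exact in the middle after tensoring with $\operatorname{gr}N$. Put $T=\operatorname{Coker}\lambda_1$. As in the proof of Lemma 4.1, we get $\operatorname{Tor}_1^S(\operatorname{gr}N,T)=0$.

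We use Auslander's rigidity argument, which works here without finite generation. Put $\Delta_i=x_i\otimes1-1\otimes x_i$. Reduction to the diagonal gives
$$\operatorname{Tor}_i^S(\operatorname{gr}N,T)=\operatorname{Tor}_i^{k[\Delta]}(k,\operatorname{gr}N\otimes_kT).$$
The module $\operatorname{gr}N\otimes_kT$ is nonnegatively graded, so the vanishing for $i=1$ makes it free over $k[\Delta]$. Hence these Tor modules vanish for all $i>0$.

The minimal graded free resolution $G$ of $T$ has finite length $q\le e$. If $q>0$, then $\operatorname{soc}(\operatorname{gr}N)\otimes G_q$ is a nonzero submodule of $\operatorname{Tor}_q^S(\operatorname{gr}N,T)$, which is impossible. So $T$ is free, and $\lambda_1=0$. The injectivity in (3) now forces $P_1=0$. ∎

*Proof of (c).* We adapt to arbitrary modules arguments of Levin–Vasconcelos [LV] and of Celikbas–Goto–Takahashi–Taniguchi [CGTT]; see also [DK]. Take $j$ with $\mathfrak m^jX=0$.

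Suppose first that $N=\mathfrak mX$. The module $B=\partial(X\otimes P_2)$ consists of cycles of $N\otimes P_1$. Hence $B\subseteq\partial(\mathfrak mX\otimes P_2)=\mathfrak mB$, and $B=0$. So $N\otimes P_1$ has no nonzero boundaries, and therefore no nonzero cycles. But $\operatorname{soc}N\otimes P_1$ consists of cycles, so $P_1=0$.

Suppose next that $N=X/\operatorname{soc}X$. We claim that $N\otimes\partial_1=0$. If not, its image has a nonzero socle. So there is $w\in X\otimes P_1$ such that $\partial w$ represents a nonzero socle element of $N\otimes P_0$.

For each $a\in\mathfrak m$, the image of $aw$ in $N\otimes P_1$ is a cycle, hence a boundary. Thus $aw=\partial v+u$ with $u\in\operatorname{soc}X\otimes P_1$, and so $a\,\partial w=\partial u=0$. This puts $\partial w$ in $\operatorname{soc}X\otimes P_0$, a contradiction.

By the claim and exactness, $N\otimes P_1=\partial(N\otimes P_2)\subseteq\mathfrak m(N\otimes P_1)$. Hence $P_1=0$. ∎

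*Proof of (d).* Let $C$ be a balanced big Cohen–Macaulay module. Proposition 2.2 gives $\operatorname{Tor}_{j+1}^A(k,C)=0$. We first show that $\operatorname{Tor}_i^A(k,C)=0$ for all $i>j$, by an argument of the kind used in [CIM].

Let $C^\vee$ be the Matlis dual of $C$, and let $\mathcal I$ be the $\mathfrak m$-power torsion part of its minimal injective resolution. Since $\operatorname{Ext}_A^i(k,C^\vee)=\operatorname{Tor}_i^A(k,C)^\vee$, we have $\mathcal I^{j+1}=0$. For a system of parameters $y_1,\dots,y_d$ and $i>0$,
$$H^i(\mathcal I)=H^i_{\mathfrak m}(C^\vee)=\varinjlim_r H_i(y_1^r,\dots,y_d^r;C)^\vee=0 .$$
So $0\to\mathcal I^{j+2}\to\mathcal I^{j+3}\to\cdots$ is an exact complex of injectives, and is therefore contractible. This gives the asserted vanishing.

Let $g\ge0$ be the largest integer with $\operatorname{Tor}_g^A(k,C)\ne0$. On modules of finite length, $\operatorname{Tor}^A_i(-,C)$ vanishes for $i>g$. Hence $\operatorname{Tor}^A_g(-,C)$ is left exact on such modules, and so is nonzero on each nonzero one.

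Let $K$ be the Koszul complex on $e$ generators of $\mathfrak m$. Its top homology is in degree $q=e-\operatorname{depth}A$. The corner of the spectral sequence $\operatorname{Tor}^A(H(K),C)\Rightarrow H(K\otimes C)$ gives
$$H_{q+g}(K\otimes C)\cong\operatorname{Tor}_g^A(H_q(K),C)\ne0 .$$
Since $\mathfrak m$ contains a $C$-regular sequence of length $d$, we have $q+g\le e-d$. Thus $A$ is Cohen–Macaulay.

Proposition 2.2 with $C=A$ now gives $\operatorname{pd}_A\Omega^jk<\infty$, so $A$ is regular. ∎

*Proof of (e).* If $d=0$, then $J=\mathfrak m$ and (d) applies.

Let $d>0$ and suppose that $r\mathfrak m\subseteq J\mathfrak m$. For each minimal prime $\mathfrak p$, the $A/\mathfrak p$-module $\mathfrak m/\mathfrak p$ is faithful. By the determinant trick, $r$ is integral over $J$ modulo every minimal prime. Hence $r$ is integral over $J$, so $r\in J$. Thus $(\mathfrak mJ:\mathfrak m)=J$. This says that $A/J=X/\operatorname{soc}X$ for $X=A/\mathfrak mJ$, and (c) applies. ∎

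## 5. Proof of Theorem B

Put $H=\bigoplus_iH_i(M)$ and $M^0=M$. Inductively choose exact triangles
$$P^i\to M^i\to M^{i+1}\to\Sigma P^i,$$
where $P^i$ is a bounded complex of finite free modules with zero differential, and $P^i\to H(M^i)$ is a minimal free cover. Each map $M^i\to M^{i+1}$ is zero on homology. After forgetting gradings, the composites $\delta_i:P^i\to M^i\to\Sigma P^{i-1}$ form a minimal free resolution of $H$. Set $\delta_0=0$.

Define $G^i$ by a triangle $G^i\to M\to M^{i+1}\to$. Then $G^0=P^0$, and the octahedral axiom gives triangles
$$G^{i-1}\to G^i\to P^i\to\Sigma G^{i-1}\tag{4}$$
in which the composite $P^i\to\Sigma G^{i-1}\to\Sigma P^{i-1}$ is $\pm\delta_i$. Write $(-)^*=\mathbf R\!\operatorname{Hom}_A(-,A)$. By (4), both $G^d$ and $(G^d)^*$ have level at most $d+1$.

If $\operatorname{pd}_AH$ is finite, then it is at most $d$. So $M^{d+1}\simeq0$, and $M\simeq G^d$ has level at most $d+1$.

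Conversely, suppose that $\operatorname{level}M\le d+1$. By the ghost lemma, $M\to M^{d+1}$ is zero, so $M$ is a retract of $G^d$.

We claim that for $0\le i\le d$, the map $(P^i)^*\to(G^i)^*$ identifies $H((G^i)^*)$ with $\operatorname{Coker}\delta_i^*$, and that this module has projective dimension at most $i$.

This is clear for $i=0$. For $1\le i\le d$, induction identifies the connecting homomorphism of the dual of (4), up to sign and shift, with the map
$$\operatorname{Coker}\delta_{i-1}^*\to(P^i)^*$$
induced by $\delta_i^*$. Its kernel is $\operatorname{Ext}_A^{i-1}(H,A)$. This vanishes because $H$ has finite length and $\operatorname{depth}A=d>i-1$. We obtain an exact sequence
$$0\to\operatorname{Coker}\delta_{i-1}^*\to(P^i)^*\to H((G^i)^*)\to0,$$
which proves the claim.

Since $M^*$ is a retract of $(G^d)^*$, it follows that $\operatorname{pd}_AH(M^*)\le d$. Moreover, $M^*$ is again perfect, has homology of finite length, and has level at most $d+1$. Applying what we have just proved to $M^*$ gives $\operatorname{pd}_AH(M)\le d$. ∎

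## 6. Consequences and sharpness

**Corollary 6.1.** *Let $K$ be the Koszul complex on any finite generating set of an integrally closed $\mathfrak m$-primary ideal. If $A$ is singular, then $\operatorname{level}K\ge d+2$.*

*Proof.* Apply Theorem A(e) with $M=K$. ∎

By contrast, the Koszul complex on a system of parameters has level at most $d+1$ over every local ring.

**Corollary 6.2.** *Let $D$ be an $A$-module with an endomorphism $\partial$ of square zero. Suppose that there are submodules $0=D^{-1}\subseteq D^0\subseteq\dots\subseteq D^d=D$ with $D^i/D^{i-1}$ projective and $\partial D^i\subseteq D^{i-1}$. Suppose also that $H(D)$ has finite length, and that some cycle $z\notin\mathfrak mD+\partial D$ satisfies $\mathfrak mz\subseteq\partial D$. Then $A$ is regular.*

*Proof.* The complex $\cdots\to D\xrightarrow{\partial}D\xrightarrow{\partial}D\to\cdots$ has level at most $d+1$. The class of $z$ generates a copy of $k$ in $H(D)$. This copy is a direct summand of $D/\partial D$, because it has nonzero image modulo $\mathfrak m$. Apply Theorem A(d) with $j=0$. ∎

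**The level bound is optimal for every singular ring.** Let $N$ be any nonzero module of finite length. Tensor a finite presentation $F_1\to F_0$ of $N$ with the Koszul complex on a system of parameters in $\operatorname{ann}N$. The result has finite length homology, has $H_0=N$, and has level at most $d+2$.

**The summand must split off $M_0/\partial M_1$, and not merely off $H_0(M)$.** The ring $A=k[[x,y]]/(xy,y^2)$ is singular of dimension one. The Koszul complex on $x$ has level at most $2$ and has $H_1\cong k$. Shifting this homology into degree $0$ gives a counterexample to the weaker formulation. For perfect complexes with finite length homology over a Cohen–Macaulay ring, Theorem B shows that a summand $k$ of any homology module suffices.

**The bound on the order is optimal up to a factor of two.** For $t\ge2$, take
$$A=k[[x,y_1,\dots,y_d]]/(x^t),$$
and let $M$ be the Koszul complex on $y_1,\dots,y_d$. Then $\mathfrak m^tH_0(M)=0$ and $\operatorname{ord}A=t$. So the bound $\operatorname{ord}A\le2t-1$ cannot be lowered below $t$, and Theorem A(b) is sharp.

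Two questions remain open here for $t\ge3$. I do not know whether $\operatorname{ord}A\le t$ always holds, or whether Theorem A(a) holds for ramified rings. For $t\le2$, parts (b) and (d) answer both questions affirmatively.
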